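# The Gaugino Phase in SUSY, Exact Sum Rules, and Linear Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative phase $\phi_1$ of the bino and wino masses is usually extracted by fitting or inverting the MSSM mass matrices, which ties it to $|\mu|$, $\theta_\mu$ and $\tan\beta$. We show that at tree level the higgsino sector can be eliminated exactly, whatever its field content, masses and phases. Six polarized selectron cross sections obey two sum rules in which the only unknowns are the gaugino masses. At one momentum transfer, the six cross sections fix $|M_1|$, $|M_2|$ and $\cos\phi_1$ up to the roots of an explicit quartic. At two they generically fix them uniquely. We also obtain $\phi_1$, with its sign, from $3\times3$ determinants built from the masses and couplings of three neutralinos. An idealized statistical estimate with fully polarized beams gives $\delta\phi_1\simeq0.02\pi$ at $\phi_1=\pi/2$. For the same luminosity and efficiency, Barger et al. found $0.03\pi$ with $\tan\beta$ and $\theta_\mu$ held fixed.

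## 1 Introduction

The phase $\phi_1=\arg(M_1/M_2)$ tests whether the gaugino masses have a common origin. Barger et al. [1] showed that a fit to chargino and neutralino masses and cross sections can measure it to about $\pi/30$. Their low-energy analysis needs information on $|\mu|$, and uses electric dipole moment (EDM) limits to set $\theta_\mu=0$. Their central fit also takes $\tan\beta$ as known: assuming 3.8 instead of 4 moves $\phi_1$ from $0.100\pi$ to $0.125\pi$.

Within the MSSM one can do better. The mass matrices have been inverted algebraically [2,3], and the light chargino and two light neutralinos suffice to reconstruct all six parameters [3]. CP-odd asymmetries resolve the sign of the phase [4], and a six-parameter fit with full detector simulation gave $\phi_1=0.63\pm0.05$ [5]. For selectron production, Peskin [6] expressed all amplitudes through a few "neutralino functions". Thomas [7] used them to show that $e^-_Le^-_L\to\tilde e_L\tilde e_L$ measures $\cos\phi_1$, up to corrections from gaugino–higgsino mixing; see also [8].

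These determinations assume either the MSSM higgsino sector or small mixing. The first assumption is hard to verify, since the light states of a singlet extension can mimic those of the MSSM [9].

In this paper we remove both assumptions. We start from the familiar fact that the photino does not mix directly with higgsinos. In Section 3 we turn it into sum rules for selectron production and solve them for the gaugino parameters. In Section 4 we obtain the sign of $\phi_1$ as well, from the three neutralino channels used in [1]. To our knowledge, the sum rules and both reconstructions are new.

## 2 CP Violation and the Gaugino Propagator

The electron EDM is now bounded by $4.1\times10^{-30}\,e\,$cm [10], a thousand times below the limit used in [1]. Large phases with light selectrons therefore require very accurate cancellations. If these occur, collider effects can be sizable even for a vanishing EDM [8]. We leave every phase free and use no EDM input.

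Let $\mathcal M$ be the complex symmetric mass matrix of $\tilde B$, $\tilde W^3$ and any number of other neutral fermions. We work at tree level, neglect widths, the electron mass and slepton flavor mixing, and assume the following.

1. Apart from $M_1$ and $M_2$, the mass terms involving $\tilde B$ or $\tilde W^3$ come from their gauge interactions with neutral scalar vacuum expectation values.
2. Electrons and selectrons interact through the MSSM gauge and gaugino vertices.

This covers the MSSM, the NMSSM and models with further Higgs multiplets. It excludes Dirac gauginos, and extra gauginos which mix with the bino or couple to electrons.

Let $e_B,e_W$ be the bino and wino unit vectors, and put $t_W=\tan\theta_W$, $\tau=t_W^2$ and $\kappa=(1-\tau)/\tau$. Define

$$L=e_W+t_We_B,\qquad R=t_We_B,\qquad n=e_W-t_We_B,\qquad p=e_W+e_B/t_W=L+\kappa R .$$

The directions $L$ and $R$ couple to $\tilde e_L$ and $\tilde e_R$, while $n$ and $p$ are the zino and the photino. We have $L\cdot p=2$, $R\cdot p=1$ and $n\cdot p=0$.

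The entry of $\mathcal Mp$ along any other fermion is proportional to $(T_3+Y)v^*=0$, where $v$ is the expectation value of its scalar partner. Hence

$$\mathcal M(L+\kappa R)=M_2L+\kappa M'R,\qquad M'\equiv\frac{M_1-\tau M_2}{1-\tau}. \tag{1}$$

Our exact results use no other property of the symmetric matrix $\mathcal M$.

For real vectors $a,b$ and momentum transfer $x=-t>0$, the neutralino functions [6] are, in our normalization,

$$A_{ab}=a^T(x+\mathcal M^\dagger\mathcal M)^{-1}b,\qquad B_{ab}=a^T\mathcal M(x+\mathcal M^\dagger\mathcal M)^{-1}b .$$

They satisfy $A_{ba}=A_{ab}^*$ and $B_{ba}=B_{ab}$. We also define

$$N_{ab}=x|A_{ab}|^2+|B_{ab}|^2,\qquad X=x+|M_2|^2,\qquad Y=x+|M'|^2,\qquad \Delta=M'-M_2 .$$

Now $\mathcal M(x+\mathcal M^\dagger\mathcal M)^{-1}=(x+\mathcal M\mathcal M^\dagger)^{-1}\mathcal M$, and $\mathcal M\mathcal M^\dagger$ is the complex conjugate of $\mathcal M^\dagger\mathcal M$. Applying this operator to $p$ and to $\mathcal M^\dagger p$, and using (1), we find for every $a$

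$$(B_{aL}-M_2A_{aL}^*)+\kappa\,(B_{aR}-M'A_{aR}^*)=0, \tag{2}$$

$$(M_2^*B_{aL}+xA_{aL}^*)+\kappa\,(M'^*B_{aR}+xA_{aR}^*)=a\cdot p . \tag{3}$$

These relations contain phases which cross sections do not measure. We eliminate them below, with the help of the identity

$$x|B-MA^*|^2+|M^*B+xA^*|^2=(x+|M|^2)(x|A|^2+|B|^2), \tag{4}$$

valid for any complex numbers $A,B,M$.

## 3 Selectron Cross Section Measurements

### 3.1 Set of Observables

Put $C=\pi\alpha^2/s_W^4$, $D_Z=s/(s-m_Z^2)$ and $\beta_f=2|\vec p_f|/\sqrt s$. The polarized cross sections $d\sigma/d\cos\theta$ are [6,7]

$$
\begin{aligned}
e^-_Re^+_L\to\tilde e_R^-\tilde e_R^+:&\quad \frac{C}{2s}\beta_f^3\sin^2\theta\,\big[sA_{RR}-s_W^2(1+\tau D_Z)\big]^2,\\
e^-_Le^+_R\to\tilde e_L^-\tilde e_L^+:&\quad \frac{C}{2s}\beta_f^3\sin^2\theta\,\Big[\frac s4A_{LL}-s_W^2-\frac{(1/2-s_W^2)^2}{c_W^2}D_Z\Big]^2,\\
e^-_Re^+_R\to\tilde e_R^-\tilde e_L^+:&\quad \frac C2\beta_f\,|B_{LR}|^2,\\
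e^-_Le^-_R\to\tilde e_L^-\tilde e_R^-:&\quad \frac C8 s\beta_f^3\sin^2\theta\,|A_{LR}|^2,\\
e^-_Re^-_R\to\tilde e_R^-\tilde e_R^-:&\quad 2C\beta_f\,|B_{RR}(-t)+B_{RR}(-u)|^2,\\
e^-_Le^-_L\to\tilde e_L^-\tilde e_L^-:&\quad \frac C8\beta_f\,|B_{LL}(-t)+B_{LL}(-u)|^2 .
\end{aligned}\tag{5}
$$

The last two are integrated over one hemisphere only.

At $\theta=\pi/2$ we have $-t=-u=x=(s-m_{\tilde e_a}^2-m_{\tilde e_b}^2)/2$. Any $x$ above both squared selectron masses can therefore be reached in every channel by choosing the energy. Each of the first two lines has a spurious root for $A_{aa}$. At fixed $x$ this root depends on $s$, so a second energy identifies it. With the selectron masses known, the data are thus the six numbers

$$A_{RR},\quad |B_{RR}|,\quad |A_{LR}|,\quad |B_{LR}|,\quad A_{LL},\quad |B_{LL}| . \tag{6}$$

### 3.2 Elimination of the Higgsino Sector

From (6) we form $W_a=2A_{aa}-N_{aL}-2\kappa N_{aR}$ for $a=L,R$. Our first result is that *$W_L$, $W_R$ and $N_{LR}$ are strictly positive, and for every $x>0$*

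$$\boxed{\;\rho\equiv\frac{W_L}{\kappa^2W_R}=\frac{x+|M'|^2}{x+|M_2|^2}\;} \tag{7}$$

$$\boxed{\;N_{LR}\,|\Delta|^2=XY|A_{LR}|^2-\frac1\kappa(2-XA_{LL})(1-\kappa YA_{RR})\;} \tag{8}$$

To derive (7), let $v=(x+\mathcal M^\dagger\mathcal M)^{-1}a$. Summing over a real orthonormal basis $b$ gives

$$\sum_bN_{ab}=x|v|^2+|\mathcal Mv|^2=A_{aa}.$$

Also, $N_{ab}$ is a quadratic form in $b$, and

$$LL^T+2\kappa RR^T+nn^T=2(e_Be_B^T+e_We_W^T).$$

It follows that

$$W_a=N_{an}+2\sum_hN_{ah}, \tag{9}$$

where $h$ runs over the basis vectors other than $e_B$ and $e_W$. Each of the vectors $z=n,h$ is orthogonal to $p$. For these, (2), (3) and (4) give $XN_{zL}=\kappa^2YN_{zR}$. Summing as in (9), we obtain $XW_L=\kappa^2YW_R$.

Suppose $W_a=0$. By (9), both $v$ and $\mathcal Mv$ are then parallel to $p$. The real vector $p$ is therefore an eigenvector of $\mathcal M$ and of $\mathcal M^\dagger=\mathcal M^*$, so $a=(x+\mathcal M^\dagger\mathcal M)v$ is parallel to $p$. This is false for $a=L,R$. Hence $W_a>0$, and (7) follows.

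To derive (8), write $A=A_{LR}$, $B=B_{LR}$ and $\Omega=x+M_2^*M'$. Eliminating $B_{LL}$ between (2) and (3) at $a=L$, and $B_{RR}$ at $a=R$, gives

$$\kappa(\Omega A^*+\Delta^*B)=2-XA_{LL},\qquad \Omega^*A-\Delta^*B=1-\kappa YA_{RR}.$$

The right-hand sides are real, so $\Omega^*A$ and $\Delta^*B$ have equal imaginary parts. The product of the left-hand sides is therefore $\kappa(|\Omega A|^2-|\Delta B|^2)$. Since $|\Omega|^2=XY-x|\Delta|^2$, this gives (8).

Finally, if $N_{LR}=0$, then (2) and (3) give $A_{LL}=2/X$ and $B_{LL}=2M_2/X$. This would make $W_L=0$, so $N_{LR}>0$.

The sum rules give the gaugino parameters in closed form. By (7), $(\rho-1)(x+|M_2|^2)$ does not depend on $x$. Measurements at two values $x_1\ne x_2$ yield

$$|M_2|^2=\frac{x_2(\rho_2-1)-x_1(\rho_1-1)}{\rho_1-\rho_2}. \tag{10}$$

Then (7) gives $|M'|^2$ and (8) gives $|\Delta|^2$. Since $M_1=\tau M_2+(1-\tau)M'$,

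$$
\begin{aligned}
|M_1|^2&=\tau|M_2|^2+(1-\tau)|M'|^2-\tau(1-\tau)|\Delta|^2,\\
|M_1M_2|\cos\phi_1&=|M_2|^2+\tfrac12(1-\tau)\big(|M'|^2-|M_2|^2-|\Delta|^2\big).
\end{aligned}\tag{11}
$$

This solution is unique, and no chargino or neutralino mass enters it. Equation (10) fails only on the surface $|M'|=|M_2|$, where $\rho\equiv1$. The next construction applies there too.

### 3.3 Reconstruction at a Single Momentum Transfer

We now show that *the six numbers (6), at any single $x$, leave at most four possibilities for $|M_1|$, $|M_2|$ and $|M_1M_2|\cos\phi_1$.* By (7), (8) and (11), it is enough to find $X$.

Write $N=N_{LR}$ and $k=\sqrt x$. The quantities

$$\lambda=\tfrac12(\kappa^2\rho N-N_{LL}),\qquad \lambda'=\kappa(N-\kappa^2\rho N_{RR}),\qquad \zeta=A_{LL}+\lambda$$

are known from the data. In $\mathbb C\oplus\mathbb R=\mathbb R^3$, introduce

$$\mathbf K=(M_2,k),\qquad \mathbf K'=(M',k),\qquad \mathbf g_a=(B_{aa},kA_{aa}).$$

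Applying (4) to (2) and (3), at $a=L$ and at $a=R$, gives

$$\kappa^2YN=XN_{LL}+4-4\,\mathbf K\cdot\mathbf g_L,\qquad XN=\kappa^2YN_{RR}+1-2\kappa\,\mathbf K'\cdot\mathbf g_R .$$

With $Y=\rho X$ these become

$$\mathbf K\cdot\mathbf g_L=1-\frac{\lambda X}2,\qquad \mathbf K'\cdot\mathbf g_R=\frac{\kappa-\lambda'X}{2\kappa^2}. \tag{12}$$

Next we claim that

$$\mathbf w\equiv\mathbf g_L+\lambda\mathbf K=\kappa^2\rho\,\mathbf g_R+\lambda'\mathbf K'. \tag{13}$$

The third component of (13) is (7) rearranged. For the complex component, multiply (2) by $x$. Subtract the conjugate of (3), multiplied by $M_2$ for $a=L$ and by $M'$ for $a=R$. With $T=M_2M'B^*-xB+x(M_2A+M'A^*)$, the results are

$$
\begin{aligned}
xB_{LL}-M_2^2B_{LL}^*+2M_2(1-xA_{LL})&=\kappa T,\\
\kappa^2(xB_{RR}-M'^2B_{RR}^*)+\kappa M'(1-2\kappa xA_{RR})&=\kappa T .
\end{aligned}
$$

Using $M^2B^*=2M\,\mathrm{Re}(M^*B)-|M|^2B$ and (12), the left-hand sides reduce to $X(B_{LL}+\lambda M_2)$ and $X(\kappa^2\rho B_{RR}+\lambda'M')$. This proves (13).

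By (12) and (13), the matrix of scalar products of $\mathbf w,\mathbf K,\mathbf K'$ is

$$
\mathcal G(X)=\begin{pmatrix}\kappa^2\rho N&1+\lambda X/2&\rho(\kappa+\lambda'X)/2\\ 1+\lambda X/2&X&q(X)\\ \rho(\kappa+\lambda'X)/2&q(X)&\rho X\end{pmatrix}.
$$

Here $q(X)=\tfrac12[(1+\rho)X-|\Delta|^2]$, which (8) makes a known polynomial of degree at most two.

The third components of the three vectors are $k\xi$, with $\xi=(\zeta,1,1)^T$. Their complex components lie in a plane, and so have vanishing Gram determinant:

$$\boxed{\;\Gamma(X)\equiv\det\big[\mathcal G(X)-x\,\xi\xi^T\big]=0\;} \tag{14}$$

The polynomial $\Gamma$ has measured coefficients and degree at most four.

It remains to show that $\Gamma$ is never the zero polynomial. Since $q(0)=1/(\kappa N)$, the matrix $\mathcal G(0)$ annihilates $y=(1,-\kappa^2\rho N/2,-\kappa N)^T$. Its $(1,1)$ cofactor is $-1/(\kappa N)^2$, so its adjugate is $-yy^T/(\kappa N)^2$. As $y\cdot\xi=W_L/2$,

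$$\Gamma(0)=x\Big(\frac{W_L}{2\kappa N}\Big)^2>0 .$$

Thus (14) has at most four roots.

### 3.4 Statistical Uncertainties

Eliminating the higgsino sector could be statistically expensive. To gauge the cost, we propagate errors at leading order in the mixing. This subsection is an estimate, and the exact results do not depend on it.

The matrices $kA$ and $-B$ form the first block column of the inverse of
$\begin{pmatrix}k&-\mathcal M^\dagger\\ \mathcal M&k\end{pmatrix}$.
Integrating out the other fermions makes the replacements $k\to k+S_0nn^T$ and $\mathcal M\to\mathrm{diag}(M_1,M_2)+Snn^T$ in the gaugino block, with $S_0$ real and $S$ complex. In the MSSM,

$$S_0=\frac{m_W^2k}{x+|\mu|^2},\qquad |S|=\frac{m_W^2|\mu|\sin2\beta}{x+|\mu|^2}.$$

We leave $S_0$ and $S$ free. Without mixing,

$$A_{ab}=\frac{a_Bb_B}{x+|M_1|^2}+\frac{a_Wb_W}{x+|M_2|^2},$$

and $B_{ab}$ has additional factors $M_1$ and $M_2$ in the numerators. Writing $A_a=A_{an}$ and $B_a=B_{an}$ for these unmixed values, the first-order shifts are

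$$
\begin{aligned}
k\,\delta A_{ab}&=-S_0(xA_aA_b-B_a^*B_b)-k(A_aB_bS^*+B_a^*A_bS),\\
\delta B_{ab}&=xA_aA_bS-B_aB_bS^*-kS_0(A_aB_b+B_aA_b).
\end{aligned}\tag{15}
$$

We use the central spectrum of [1]: $M_2=165$ GeV, $|M_1|\simeq M_2/2$, $m_{\tilde e_L}=180$ GeV and $m_{\tilde e_R}=132$ GeV. We take $\phi_1=\pi/2$, $\tau=0.3$, $\alpha=1/128$ and $k=M_2/0.8$. The $RR$, $LR$ and $LL$ final states are then measured at $\sqrt s=346$, 367 and 387 GeV. For the values $\mu=310$ GeV and $\tan\beta=4$ of [1], the expansion parameters are $S_0/k\simeq0.05$ and $|S|/k\simeq0.03$.

**Table 1.** Derivatives of the logarithms of the observables (6), with masses in units of $k$.

| | $\lvert M_1\rvert$ | $M_2$ | $\phi_1$ | $S_0$ | Re $S$ | Im $S$ |
|---|---|---|---|---|---|---|
| $A_{RR}$ | −0.690 | 0 | 0 | −0.217 | 0 | −0.207 |
| $\lvert B_{RR}\rvert$ | 1.810 | 0 | 0 | −0.517 | 0 | 0.543 |
| $\lvert A_{LR}\rvert$ | −0.690 | 0 | 0 | 0.393 | 0.488 | 0.037 |
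| $\lvert B_{LR}\rvert$ | 1.810 | 0 | 0 | 0.093 | 0.488 | −0.981 |
| $A_{LL}$ | −0.205 | −0.685 | 0 | 0.144 | −0.394 | 0.084 |
| $\lvert B_{LL}\rvert$ | 0.078 | 0.263 | −0.203 | −0.642 | −0.162 | 0.344 |

Inverting this matrix gives $\delta\phi_1=\sum_jc_j\,\delta\ln O_j$, where $O_j$ are the observables in the order of (6) and

$$c=(4.00,\ 2.37,\ -1.68,\ -1.48,\ -1.89,\ -4.93).$$

As a check, $c$ annihilates every column of Table 1 except the third.

We count events in $|\cos\theta|<1/2$, with the neutralino functions frozen at $\theta=\pi/2$. From (5), the rates and their sensitivities $\nu_j=\partial\ln\sigma_j/\partial\ln O_j$ are

$$\sigma\simeq(260,\ 910,\ 115,\ 92,\ 40,\ 750)\ \text{fb},\qquad \nu\simeq(3.4,\ 2,\ 2,\ 2,\ 3.5,\ 2).$$

With efficiency $\epsilon$ and luminosity $\mathcal L_j$ in run $j$, the variance of $\phi_1$ is $\sum_jc_j^2/(\nu_j^2\sigma_j\epsilon\mathcal L_j)$. The best division of a total luminosity $\mathcal L$ gives

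$$\delta\phi_1=\frac1{\sqrt{\epsilon\mathcal L}}\sum_j\frac{|c_j|}{\nu_j\sqrt{\sigma_j}}\simeq\frac{0.44}{\sqrt{\epsilon\mathcal L/\text{fb}^{-1}}}. \tag{16}$$

For $\mathcal L=500\ \text{fb}^{-1}$ and $\epsilon=10\%$, as in [1], this is $0.020\pi$. The fit of [1] at the same phase gave $0.030\pi$, with $\tan\beta$ and $\theta_\mu$ fixed.

Unlike that fit, we use fully polarized beams and an $e^-e^-$ mode, and we neglect backgrounds. We claim no gain in precision near $\phi_1=0$ or $\pi$, where $\cos\phi_1$ is stationary. The spectrum serves only for comparison, since slepton searches now reach about 700 GeV [11]. For a uniformly heavier spectrum, the required luminosity grows roughly as the square of the mass scale.

### 3.5 Systematic Uncertainties

Wrong values of $\tan\beta$, $|\mu|$ or $\theta_\mu$ cannot bias (10), (11) or (14), because these parameters do not appear. The same holds for an undetected singlino. To preserve this property, selectron branching fractions must be measured rather than computed in a model.

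Errors in the rates propagate with the coefficients $c_j/\nu_j$. The largest effect comes from $e_L^-e_L^-$, where a 1% error shifts $\phi_1$ by 0.025 at the point above. A real analysis would also have to correct for the variation of the neutralino functions across each bin.

We have not computed loop corrections. One class is easy to accommodate: heavy superpartners split the gaugino Yukawa couplings from the gauge couplings [12]. If the ratio of bino to wino Yukawa couplings remains universal, (1) holds with $t_W$ replaced by that ratio.

## 4 CP-Odd Variables and the Sign of the Phase

The observables (6) are CP-even. For the sign of $\phi_1$ we turn to neutralino production.

Let $U^*\mathcal MU^\dagger=\mathrm{diag}(m_i)$. The selectron couplings are $\ell_i=U_{i2}+t_WU_{i1}$ and $r_i=t_WU_{i1}$. Since $U^*\mathcal M=\mathrm{diag}(m_i)\,U$, Eq. (1) becomes

$$m_i(\ell_i+\kappa r_i)=M_2\ell_i^*+\kappa M'r_i^* . \tag{17}$$

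Choose any three neutralinos with distinct positive masses, each with a nonzero gaugino component. Regard $\ell$ and $r$ as vectors in $\mathbb C^3$, put $m=\mathrm{diag}(m_1,m_2,m_3)$, and write $[a,b,c]$ for the determinant. Our last result is that *if $M_1\neq M_2$, then*

$$\boxed{\;M_2e^{i\gamma}=\frac{[m\ell,\,mr,\,r^*]}{[mr^*,\,\ell,\,r]},\qquad M'e^{i\gamma}=\frac{[m\ell,\,mr,\,\ell^*]}{[m\ell^*,\,\ell,\,r]}\;} \tag{18}$$

*with nonzero denominators and a common phase $\gamma$. Both ratios are unchanged when $\ell$ and $r$ are multiplied by independent nonzero complex numbers.*

The invariance is seen by counting factors. It is essential, because the phase of $\ell$ relative to $r$ is unobservable for massless electrons. The phase $\gamma$ cancels in

$$\frac{|M_1|}{|M_2|}\,e^{i\phi_1}=\tau+(1-\tau)\frac{M'}{M_2}. \tag{19}$$

To derive (18), put $D_R=[mr,\ell^*,r^*]$ and $D_L=[m\ell,\ell^*,r^*]$. Take the determinant of the vector equation (17) with the pairs $(\ell^*,r^*)$, $(mr,r^*)$ and $(m\ell,\ell^*)$ in turn. This gives

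$$D_L=-\kappa D_R,\qquad [m\ell,mr,r^*]=-M_2D_R,\qquad [m\ell,mr,\ell^*]=-M'D_L .$$

The denominators in (18) are $D_R^*$ and $D_L^*$. Since $\kappa$ is real, (18) follows with $e^{i\gamma}=-D_R/D_R^*$, provided $D_R\ne0$.

To prove $D_R\neq0$, suppose first that $\ell=\alpha_Lf$ and $r=\alpha_Rf$ for some vector $f$. All $f_i$ are nonzero, so the moduli in (17) give

$$m_i|\alpha_L+\kappa\alpha_R|=|M_2\alpha_L^*+\kappa M'\alpha_R^*|$$

for three distinct $m_i$. Both sides must vanish. This forces $M'=M_2$, that is $M_1=M_2$, which we excluded.

Hence $\ell$ and $r$ span a plane $E$. If $D_R=0$, then $mr^*\in E$, and the conjugate of (17) gives $m\ell^*\in E$. The map $f\mapsto mf^*$ therefore preserves $E$, and so does its square $m^2$. As $m^2$ has distinct eigenvalues, $E$ is a coordinate plane. One neutralino then has $\ell_i=r_i=0$, contrary to assumption. This completes the derivation. It also shows that a vanishing denominator would itself imply $M_1=M_2$, and so $\phi_1=0$.

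The inputs to (18) are measurable in $e^+e^-\to\tilde\chi_i^0\tilde\chi_j^0$. At $\theta=\pi/2$ and for electron chirality $a$, the two bilinear charges of Ref. [3], Eqs. (56)–(59), reduce up to a common sign to $F_a$ and $-F_a^*$, where

$$F_a=\frac{z_a\mathcal Z_{ij}\,s}{s-m_Z^2}+\frac{2g_{aij}\,s}{s-s_a},\qquad s_a=m_i^2+m_j^2-2m_{\tilde e_a}^2 . \tag{20}$$

Here $\mathcal Z_{ij}$ is the neutralino coupling to the $Z$, which we treat as unknown, and

$$z_L=\frac{s_W^2-1/2}{s_W^2c_W^2},\qquad z_R=-\frac1{c_W^2},\qquad g_{Lij}=\frac{\ell_i\ell_j^*}{4s_W^2},\qquad g_{Rij}=\frac{r_ir_j^*}{s_W^2}.$$

Put $\eta_\pm=(m_j\pm m_i)/\sqrt s$, $f_V=\sqrt{1-\eta_-^2}\,\mathrm{Im}F_a$ and $f_A=\sqrt{1-\eta_+^2}\,\mathrm{Re}F_a$. The four helicity amplitudes are proportional to $if_V\pm f_A$ and $i\eta_+f_V\mp\eta_-f_A$. Up to known factors, the rate and the transverse and normal polarizations of $\tilde\chi_j^0$ are

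$$
\begin{aligned}
d\sigma&\propto(1+\eta_+^2)f_V^2+(1+\eta_-^2)f_A^2,\\
P_T\,d\sigma&\propto\eta_+f_V^2+\eta_-f_A^2,\\
P_N\,d\sigma&\propto(\eta_+-\eta_-)f_Vf_A .
\end{aligned}
$$

The last of these is CP-odd. The polarizations can be read from two-body lepton–slepton decays when these are open, since their analyzing power is $\pm1$ for unmixed sleptons.

Because $(\eta_+-\eta_-)(1-\eta_+\eta_-)\ne0$, the three quantities determine the complex number $F_a^2$. Its energy dependence then gives $(\mathcal Z_{ij},g_{aij})$ up to a common sign, provided $s_a\ne m_Z^2$. If $\mathcal Z_{ij}\neq0$, the signs for the two beams are tied together. For the channels $1j$, the remaining sign is the convention $U_{j\alpha}\to-U_{j\alpha}$. For the channel 22 it is fixed by $g_{a22}>0$.

When $g_{L12}$ and $g_{R12}$ are nonzero, the channels 12, 13 and 22 therefore supply

$$\ell\propto\big(|g_{L12}|^2/g_{L22},\ g_{L12}^*,\ g_{L13}^*\big),$$

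and likewise $r$. This is all that (18) needs.

For nonzero $M_1\ne M_2$, the phase obtained from (19) is a smooth function of the couplings, including at $\phi_1=0$ and $\pi$. The smallest statistically detectable phase therefore falls as $\mathcal L^{-1/2}$. For CP-even data near a CP-conserving point it falls only as $\mathcal L^{-1/4}$. We have not estimated the coefficient, which depends on how well the two terms of (20) can be separated.

## 5 Conclusions/Outlook

We have shown that the relative phase of the electroweak gaugino masses can be determined without knowing the higgsino sector. Selectron production gives $|M_1|$, $|M_2|$ and $\cos\phi_1$ through (10) and (11), or through the quartic (14). Three neutralinos give the phase with its sign through (18) and (19). These results hold at tree level for any strength of mixing and any number of higgsinos and singlinos. They remove the inputs on $|\mu|$, $\theta_\mu$ and $\tan\beta$ used in [1], the MSSM mass matrix used in [2,3,5], and the small-mixing limit used in [7].

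The estimate (16) suggests that this generality is statistically affordable for large phases. It is not a detector study, and we do not claim a smaller error than the MSSM fit of [5]. One-loop corrections and a simulation with realistic beams are the next steps. Since (7) and (8) must hold at every momentum transfer, a violation beyond loop effects would show that our assumptions on the gaugino or slepton sector fail.
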